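\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Maximal operators for the exponential measure]
{A short proof of the non-centered maximal theorem for the exponential measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nowak, Sasso, Sj\"ogren and Stempak on non-centered Hardy-Littlewood
maximal operators for the measure $d\mu(x)=\exp(-|x_1|-\ldots-|x_d|)\,dx$ in $\R^d$, $d\ge2$.
A single convexity argument yields the $L^p$-boundedness, $p>1$, for $\ell^q$ balls with any $1\le q\le\infty$
and in any dimension, a range first reached by Bui and Ly. A single family of half-spaces shows that the
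weak type $(1,1)$ estimate fails for the balls of every norm.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Fix a norm in $\R^d$, and let $\eta$ be a locally finite Borel measure that charges every ball.
The non-centered Hardy-Littlewood maximal function of $f$ is
$$
M_\eta f(x)=\sup_{B\ni x}\frac1{\eta(B)}\int_B|f|\,d\eta,\qquad x\in\R^d,
$$
where $B$ runs over the open balls of the given norm.

If $\eta$ is doubling, or if $d=1$, a covering argument shows that $M_\eta$ is of weak type $(1,1)$, and
interpolation then gives its boundedness on $L^p(d\eta)$ for $p>1$; see \cite[Chapter 2]{Duo}.
In general the two properties need not go together. For Euclidean balls and the Gaussian measure in dimension $d\ge2$,
Sj\"ogren \cite{Sj} disproved the first, while Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU} established the second.
The measure $e^{x_1}dx$ was treated by Li, Sj\"ogren and Wu \cite{LSW}.

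This note concerns the exponential measure
$$
d\mu(x)=\exp\big(-|x_1|-\ldots-|x_d|\big)\,dx.
$$
Nowak, Sasso, Sj\"ogren and Stempak \cite[Theorem 1]{NSSS} studied $M_\mu$ for diamonds, Euclidean balls and cubes,
that is, for the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms. They showed that for $d\ge2$ the weak type $(1,1)$
fails in all three cases, and that $L^p$-boundedness holds for $p>1$, assuming $d\le4$ in the Euclidean case.
Recently Bui and Ly \cite{BL} removed this assumption. They obtained both conclusions for all $\ell^q$ norms,
and also for the Laguerre-type measures $\prod_i|x_i|^{\alpha_i}\,d\mu(x)$, $\alpha_i>-1$.

Our purpose is to give a much shorter proof of the following result, which contains \cite[Theorem 1]{NSSS}.

\begin{bigthm}\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[(A)] Whatever the norm, $M_\mu$ is not of weak type $(1,1)$ with respect to $\mu$.
\item[(B)] For the $\ell^q$ norm, $1\le q\le\infty$, the operator $M_\mu$ is bounded on $L^p(d\mu)$ for $1<p\le\infty$,
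with a bound depending only on $d$ and $p$.
\end{itemize}
\end{bigthm}

\begin{rem}
For each $q$, both assertions are known from \cite{BL}. The validity of (A) for arbitrary norms and the
extension of (B) in Remark \ref{rem:sep} appear to be new. The Laguerre-type measures of \cite{BL} are not treated here.
\end{rem}

The proofs of (B) in \cite{NSSS} and \cite{BL} pass to the positive orthant and set aside small balls and balls
near the origin. For the remaining balls they locate the lowest point and compute the dimensions of the sections
by the hyperplanes $x_1+\ldots+x_d=t$. In \cite{NSSS} this is done separately for diamonds and for Euclidean balls in each of
the dimensions $2$, $3$ and $4$. In \cite{BL} it is done by Taylor estimates for $1<q<\infty$ and by another computation for $q=1$.

None of these steps is needed below. By convexity alone, a $\mu$-mean over a ball is controlled by Lebesgue means
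over its \emph{caps}, the intersections of the ball with the sets $\{|x_1|+\ldots+|x_d|\le t\}$.
We then observe that every chord of a cap is a sum of boundedly many chords in the directions $\e_i$ and $\e_i\pm\e_j$,
where $\e_1,\ldots,\e_d$ is the standard basis. This forces the cap to be comparable to a parallelepiped with edges in those directions,
and the lengths of the edges never have to be found. For (A) we replace balls by half-spaces, whose measures are easy to compute and
do not involve the norm.

Several ingredients come from earlier work. The idea of reaching the strong maximal operator through parallelepipeds
with edges in finitely many directions is due to \cite[Section 4]{NSSS}. So is the way the exponent is shared between $1/p$ and $1/p'$,
which belongs to the slicing argument that \cite{NSSS} adapts from \cite{LSW}.
Testing the weak type on many balls through a common small set goes back to \cite{Sj}, and our half-spaces
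reproduce the logarithmic divergence near a coordinate axis found for diamonds in \cite[Section 3]{NSSS}.
Lemma \ref{lem:exch} is the exchange property of separable convex functions, familiar in discrete convex analysis \cite{Mu}.
Formula \eqref{decomp} is a conformal decomposition in the sense of \cite{Ro}, and the maximal determinant in
the proof of Proposition \ref{prop:cap} is the device behind Auerbach's lemma.
The only result we use without proof is the $L^p$-boundedness of the strong maximal operator.

Section \ref{sec:prep} fixes notation and records two lemmas. Parts (A) and (B) are proved in
Sections \ref{sec:proofa} and \ref{sec:proofb}, which are independent of each other.

\section{Technical preliminaries}\label{sec:prep}

The $\ell^q$ norm is denoted by $|\cdot|_q$, so that $d\mu(x)=e^{-|x|_1}dx$. We let $B(c,r)$ be the open ball with center $c$
and radius $r$ in the norm under discussion, and $|E|$ the Lebesgue measure of a set $E$.
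For real $s$ we put $s^{\pm}=\max(\pm s,0)$. The word ``between'' includes the endpoints.
The notation $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $d$ and $p$.

The strong maximal operator $M_{\mathrm{str}}$ is formed with Lebesgue means over rectangles whose edges are parallel to the axes.
It is dominated by a composition of $d$ one-dimensional Hardy-Littlewood operators, and is thus bounded on
$L^p(\R^d,dx)$ for $1<p\le\infty$; see \cite{JMZ}.

Call a vector \emph{elementary} if it is a real multiple of some $\e_i$ or of some $\e_i\pm\e_j$, $i\ne j$. Define
$$
\mathcal Mg(x)=\sup_P\frac1{|P|}\int_P|g(y)|\,dy,
$$
where $P$ runs over the $d$-dimensional parallelepipeds centered at $x$ whose edges are elementary vectors.

\begin{lemma}\label{lem:str}
The operator $\mathcal M$ is bounded on $L^p(\R^d,dx)$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
There are finitely many choices for the $d$ edge directions. For each choice, the corresponding part of the supremum
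is dominated by $M_{\mathrm{str}}$ after a linear change of variables.
\end{proof}

Apart from convexity, the next lemma is all that we need to know about the shape of an $\ell^q$ ball.

\begin{lemma}\label{lem:exch}
Let $B$ be an $\ell^q$ ball, $1\le q\le\infty$, and let $x,y\in\overline B$. Suppose that $v\in\R^d$ and that $v_k$ lies between $0$ and $y_k-x_k$
for $k=1,\ldots,d$. Then at least one of the points $x+v$ and $y-v$ belongs to $\overline B$.
\end{lemma}

\begin{proof}
For some $\theta_k\in[0,1]$ we have
$$
x_k+v_k=(1-\theta_k)x_k+\theta_ky_k,\qquad y_k-v_k=\theta_kx_k+(1-\theta_k)y_k.
$$
If $q=\infty$, both points are therefore in $\overline B$. If $q<\infty$ and $B=B(c,r)$, we use the convexity of $s\mapsto|s-c_k|^q$
and sum over $k$ to get
\[
|x+v-c|_q^q+|y-v-c|_q^q\le|x-c|_q^q+|y-c|_q^q\le2r^q.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(A)}\label{sec:proofa}

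In this section $\|\cdot\|$ is an arbitrary norm in $\R^d$. We begin with a necessary condition in which the norm no longer appears.

\begin{lemma}\label{lem:half}
If $M_\mu$ is of weak type $(1,1)$, there is a constant $C$ such that
$$
\mu(H_1\cup\ldots\cup H_n)\le C\max_{1\le k\le n}\mu(H_k)
$$
for all $n$ and all open half-spaces $H_1,\ldots,H_n$.
\end{lemma}

\begin{proof}
Write $H_k=\{x:\ell_k(x)>s_k\}$ with a linear functional $\ell_k$ of dual norm $1$, and choose $v^k$ with $\|v^k\|=\ell_k(v^k)=1$.
The unit sphere is covered by a fixed finite number of balls of radius $1/2$. After splitting the family into that many
subfamilies, we may assume that $\|v^k-w\|<1/2$ for some $w$ and all $k$.

Given $R>0$, let $f\ge0$ vanish outside $B(Rw,R/4)$ and satisfy $\int f\,d\mu=1$. For $x\in H_k$ with $\|x\|<R/4$, consider the ball
$$
B=B\big(x+Rv^k,\;R+\ell_k(x)-s_k\big).
$$
Its radius exceeds $R$. Hence it contains $x$ and, by the triangle inequality, also $B(Rw,R/4)$.
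Moreover $B\subset H_k$, since $\ell_k$ takes the value $\ell_k(x)+R$ at the center. Thus $M_\mu f(x)\ge1/\mu(H_k)$,
and the weak type estimate gives
$$
\mu\Big(B(0,R/4)\cap\bigcup_kH_k\Big)\le C\max_k\mu(H_k)
$$
with $C$ independent of $R$. Now let $R\to\infty$.
\end{proof}

It remains to violate this condition. Fix $n\ge1$ and put $s=d\,2^{n+1}$. For $k=1,\ldots,n$ let
$$
H_k=\big\{x:x_d>s_k-(1-2^{-k})(x_1+\ldots+x_{d-1})\big\},\qquad s_k=s+k(d-1)\log2.
$$
We integrate first in $x_d$, using
\begin{equation}\label{tail}
\int_a^\infty e^{-|t|}\,dt\le e^{-a},\quad a\in\R,\qquad\text{with equality for }a\ge0.
\end{equation}
Since $(1-2^{-k})t-|t|\le-2^{-k}|t|$, this yields
$$
\mu(H_k)\le e^{-s_k}\bigg(\int_\R e^{-2^{-k}|t|}\,dt\bigg)^{d-1}=2^{d-1}e^{-s}.
$$
On the other hand, the sets
$$
E_k=\big\{x\in H_k:2^k<x_i<2^{k+1}\text{ for }i=1,\ldots,d-1\big\}
$$
are pairwise disjoint, because $d\ge2$. In $E_k$ the lower limit for $x_d$ is positive, by the choice of $s$.
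So equality holds in \eqref{tail}, and
$$
\mu(E_k)=e^{-s_k}\bigg(\int_{2^k}^{2^{k+1}}e^{-2^{-k}t}\,dt\bigg)^{d-1}=(e^{-1}-e^{-2})^{d-1}e^{-s}.
$$
Consequently,
$$
\mu(H_1\cup\ldots\cup H_n)\ge n\,\Big(\frac{e^{-1}-e^{-2}}2\Big)^{d-1}\max_k\mu(H_k).
$$
As $n$ is arbitrary, Lemma \ref{lem:half} shows that $M_\mu$ is not of weak type $(1,1)$. \qed

\section{Proof of Theorem \ref{thm:main}(B)}\label{sec:proofb}

From now on all balls are $\ell^q$ balls, $1\le q\le\infty$. A \emph{cap} is a set of the form
$$
K=\{y\in\overline B:|y|_1\le t\},
$$
where $B$ is a ball and $t\in\R$. Caps are compact and convex.

\begin{propo}\label{prop:cap}
Let $K$ be a cap with $|K|>0$, and let $x\in K$. There is a parallelepiped $P$, centered at $x$ and with elementary edges, such that
$$
K\subset P\qquad\text{and}\qquad|P|\le\big(2d(d+1)^3\big)^d\,|K|.
$$
In particular, $|K|^{-1}\int_K|g(y)|\,dy\lesssim\mathcal Mg(x)$.
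\end{propo}

We first deduce Theorem \ref{thm:main}(B) from this. The case $p=\infty$ is trivial, so let $1<p<\infty$ and $1/p+1/p'=1$.
For $f\in L^p(d\mu)$ put $g(y)=|f(y)|\,e^{-|y|_1/p}$. We shall prove the pointwise estimate
\begin{equation}\label{point}
e^{-|x|_1/p}\,M_\mu f(x)\lesssim\mathcal Mg(x),\qquad x\in\R^d.
\end{equation}
This is enough, since Lemma \ref{lem:str} then gives
$$
\int(M_\mu f)^p\,d\mu\lesssim\int(\mathcal Mg)^p\,dx\lesssim\int g^p\,dx=\int|f|^p\,d\mu.
$$

Let $B$ be a ball containing $x$, and let $a$ be a point of $\overline B$ where $|\cdot|_1$ is minimal.
Set $h(y)=|y|_1-|a|_1$, which is nonnegative in $\overline B$, and consider the caps
$$
K_n=\{y\in\overline B:h(y)\le n\},\qquad n=1,2,\ldots
$$
If $y\in K_n$, then $a+(y-a)/n\in K_1$, because $\overline B$ and $h$ are convex and $h(a)=0$. Therefore
\begin{equation}\label{growth}
|K_n|\le n^d\,|K_1|.
\end{equation}
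In particular $|K_1|>0$, as $K_n=\overline B$ for large $n$. Since $\mu(B)=\mu(\overline B)\ge e^{-|a|_1-1}|K_1|$, we have
\begin{equation}\label{mean}
\frac{e^{-|x|_1/p}}{\mu(B)}\int_B|f|\,d\mu\le\frac e{|K_1|}\int_Be^{-h(x)/p-h(y)/p'}\,g(y)\,dy.
\end{equation}
Given $y\in B$, let $n\ge1$ be the least integer for which $K_n$ contains both $x$ and $y$. Then $h(x)$ or $h(y)$ is at least $n-1$, so that
$$
h(x)/p+h(y)/p'\ge\delta(n-1),\qquad\delta=\min(1/p,1/p')>0.
$$
We split the last integral in \eqref{mean} according to the value of $n$, and apply \eqref{growth} and Proposition \ref{prop:cap}.
The right-hand side of \eqref{mean} is then seen to be at most
$$
e\sum_{n:\,x\in K_n}e^{-\delta(n-1)}\,\frac{n^d}{|K_n|}\int_{K_n}g(y)\,dy\lesssim\mathcal Mg(x).
$$
Taking the supremum over $B$, we obtain \eqref{point}.

\medskip

We turn to Proposition \ref{prop:cap}. By a \emph{chord} of $K$ we mean a vector $y-x$ with $x,y\in K$.

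\begin{lemma}\label{lem:chord}
Every chord of a cap $K$ is a sum of at most $(d+1)^3$ elementary chords of $K$.
\end{lemma}

\begin{proof}
Let $K=\{z\in\overline B:|z|_1\le t\}$ and $x,y\in K$. The segment from $x$ to $y$ lies in $K$, and along it each coordinate changes sign at most once.
It thus consists of at most $d+1$ pieces, each contained in a closed orthant. So it suffices to write $u=y-x\ne0$ as a sum of
$(d+1)^2$ elementary chords when $x$ and $y$ lie in the same closed orthant. Reflections in the coordinate hyperplanes
map caps to caps and elementary vectors to elementary vectors, so we may take this orthant to be $[0,\infty)^d$.

For any $v\in\R^d$ write $v_0=-(v_1+\ldots+v_d)$, and let $\e_0=0$. The numbers $u_0,\ldots,u_d$ have sum zero.
Hence $S=\sum_{i=0}^du_i^+=\sum_{j=0}^du_j^-$ is positive, and
\begin{equation}\label{decomp}
u=\sum_{i=0}^du_i^+\e_i-\sum_{j=0}^du_j^-\e_j=\sum_{i,j=0}^d\frac{u_i^+u_j^-}S\,(\e_i-\e_j).
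\end{equation}
All terms of the last sum are elementary, and we claim that they are chords of $K$.

Let $v=\lambda(\e_i-\e_j)$ be a nonzero term, so that $0<\lambda\le\min(u_i,-u_j)$. Among the numbers $v_0,\ldots,v_d$, the only nonzero
ones are $v_i=\lambda$ and $v_j=-\lambda$. Thus
$$
v_k\text{ lies between $0$ and $u_k$},\qquad k=0,1,\ldots,d.
$$
The conditions with $k\ge1$ show that $x+v$ and $y-v$ have nonnegative coordinates, whence
$$
|x+v|_1=|x|_1-v_0\qquad\text{and}\qquad|y-v|_1=|y|_1+v_0.
$$
Since $u_0=|x|_1-|y|_1$, the condition with $k=0$ places both these numbers between $|x|_1$ and $|y|_1$, so neither exceeds $t$.
By Lemma \ref{lem:exch}, one of the points $x+v$ and $y-v$ is in $\overline B$, and hence in $K$.
In either case $v=(x+v)-x=y-(y-v)$ is a chord of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $N=(d+1)^3$. The elementary chords of $K$ form a compact set, and they span $\R^d$ by Lemma \ref{lem:chord}, since $|K|>0$.
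Choose among them $v^1,\ldots,v^d$ so that $\Delta=|\det(v^1,\ldots,v^d)|$ is maximal; then $\Delta>0$.
By Cramer's rule, the coordinates of any elementary chord in this basis lie in $[-1,1]$.
By Lemma \ref{lem:chord}, those of an arbitrary chord lie in $[-N,N]$. It follows that
$$
K\subset P:=x+\sum_{i=1}^d[-N,N]\,v^i,\qquad|P|=(2N)^d\Delta.
$$
On the other hand, $K$ contains a segment $a^i+[0,1]\,v^i$ for each $i$. Being convex, it also contains the average
$\frac1d\sum_{i=1}^d\big(a^i+[0,1]\,v^i\big)$, which is a parallelepiped of volume $d^{-d}\Delta$. Thus $|P|\le(2dN)^d|K|$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\begin{rem}\label{rem:sep}
The proof of Lemma \ref{lem:exch} applies to any nonempty bounded set of the form
$B=\{x:\varphi_1(x_1)+\ldots+\varphi_d(x_d)<1\}$ with convex functions $\varphi_k\colon\R\to\R$.
Such sets are open and convex, and their class is invariant under reflections in the coordinate hyperplanes.
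Nothing else about $B$ was used in this section. Hence \eqref{point} and Theorem \ref{thm:main}(B) remain true
when the supremum defining $M_\mu$ is taken over all these sets at once. They include all ellipsoids with axes parallel to the coordinate axes.
\end{rem}

\end{document}
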